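\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Brun}{\mathrm{Brun}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\nc}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\numberwithin{equation}{section}

\title[Brunnian Braids and Cohomotopy]{Brunnian Braids on Surfaces: Minimal Normal Generators and Cohomotopy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pure braids on a surface $M$ that are trivial on every face of a given simplicial complex $K$. For $M\neq S^2,\RP^2$ we give an explicit normal generating set of the least possible size. For $M=S^2$ or $\RP^2$, if $K$ has no small missing faces, the quotient by the normal closure of this set is the cohomotopy group $[\Sigma|K|,S^2]$. For $n\geq6$, the least number of normal generators of the $n$-strand Brunnian braids in the pure braid group of $S^2$ is $(n-2)!$ plus the least number of generators of $\pi_{n-1}(S^2)$.
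\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected compact surface with finitely many points removed, possibly none, and let $P_n(M)$ be its pure braid group on $n\geq 2$ strands. We treat boundary components as punctures, and we call $M$ \textit{aspherical} if $M\neq S^2,\RP^2$. A pure braid is \textit{Brunnian} if all its proper sub-braids are trivial. These braids form a normal subgroup $\Brun_n(M)$ of $P_n(M)$.

The problem of finding generators of $\Brun_n(D^2)$ goes back to Levinson~\cite{Lev} and Makanin. Levinson also considered \textit{$k$-decomposable} braids, which become trivial when any $k$ strands are deleted. Stanford~\cite{St} allowed an arbitrary list of sets of strands and found infinite generating sets over the disk. Berrick, Cohen, Wong and Wu~\cite{BCWW} related $\Brun_n(S^2)$ to $\pi_{n-1}(S^2)$. General surfaces were treated by Bardakov, Mikhailov, Vershinin and Wu~\cite{BMVW}. Their main theorem identifies $\Brun_n(M)$ with a symmetric commutator subgroup when $M$ is aspherical. It also shows that the quotient by this subgroup is $\pi_{n-1}(S^2)$ for $M=S^2$, $n\geq5$, and for $M=\RP^2$, $n\geq4$. They prove as well that $\Brun_n(M)$ has finitely many normal generators.

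More is known for the disk. Li and Wu~\cite{LW} showed that $\Brun_n(D^2)$ is normally generated by $(n-1)!$ iterated commutators; see the introduction of~\cite{LVW}. They also constructed an epimorphism
\begin{equation}\label{eq:wu}
\Brun_n(D^2)/[\Brun_n(D^2),P_n(D^2)]\twoheadrightarrow\Lie(n-1).
\end{equation}
Here $\Lie(m)\cong\Z^{(m-1)!}$ is the multilinear part of the free Lie ring on $m$ letters. Wu conjectured that (\ref{eq:wu}) is an isomorphism; see~\cite[Remark 5.12]{Zh}.

In this article we extend the main theorem of~\cite{BMVW} to general systems of sub-braids, and we replace the symmetric commutator subgroup by a finite list of normal generators of optimal length.

Let $K$ be a simplicial complex with vertex set $[n]=\{1,\ldots,n\}$. Write $\beta|_\sigma$ for the sub-braid of $\beta$ on the strands in $\sigma$, and put
$$
\Brun_K(M)=\{\beta\in P_n(M)\ :\ \beta|_\sigma=1\text{ for all }\sigma\in K\}.
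$$
A \textit{missing face} of $K$ is a minimal subset of $[n]$ not belonging to $K$. Let
$$
A_{i,j}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}\qquad(i<j)
$$
be Artin's pure braids in a disk $D\subset M$. For $S=\{s_1<\cdots<s_l\}$ with $l\geq2$, let $C_S$ be the set of the $(l-2)!$ commutators
$$
[\cdots[[A_{s_1,s_2},A_{t_3,s_3}],A_{t_4,s_4}],\ldots,A_{t_l,s_l}],\qquad t_i\in\{s_2,\ldots,s_{i-1}\}.
$$
Let $R_K(M)$ be the normal closure in $P_n(M)$ of the sets $C_S$, where $S$ runs over the missing faces. The number of these generators is
$$
\nu(K)=\sum_{S\text{ missing}}(|S|-2)!.
$$

\begin{thm}\label{thm:main}
Let $M$ and $K$ be as above.
\begin{enumerate}
\item If $M\neq S^2,\RP^2$, then $\Brun_K(M)=R_K(M)$. This subgroup of $P_n(M)$ is not the normal closure of fewer than $\nu(K)$ elements.
\item If $M=S^2$ and $K$ contains all sets with at most $4$ elements, then there is a short exact sequence
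$$
R_K(S^2)\hookrightarrow\Brun_K(S^2)\twoheadrightarrow[\Sigma|K|,S^2].
$$
\item If $M=\RP^2$ and $K$ contains all sets with at most $3$ elements, then there is a short exact sequence
$$
R_K(\RP^2)\hookrightarrow\Brun_K(\RP^2)\twoheadrightarrow[\Sigma|K|,S^2].
$$
\end{enumerate}
In {\rm(2)} and {\rm(3)}, conjugation by $P_n(M)$ acts trivially on the quotient.
\end{thm}

\noindent\textbf{Remarks.} \textbf{1.} Let $K$ be the boundary of the simplex, and write $R_n(M)$ for $R_K(M)$. Then $\Brun_K(M)=\Brun_n(M)$, $\Sigma|K|=S^{n-1}$ and $\nu(K)=(n-2)!$. The group $R_n(M)$ is the symmetric commutator subgroup of~\cite{BMVW}: this follows from assertion 1, applied to $M$ minus a point. The hypotheses on $K$ become $n\geq5$ and $n\geq4$. As noted in~\cite{BMVW}, they cannot be dropped.

\textbf{2.} For the pure $k$-decomposable braids, $K$ consists of the sets with at most $n-k$ elements, and $|K|$ is homotopy equivalent to a wedge of spheres. Then $\nu(K)=\binom{n}{k-1}(n-k-1)!$, and the quotient in assertions 2 and 3 is a sum of $\binom{n-1}{k-1}$ copies of $\pi_{n-k}(S^2)$.

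\textbf{3.} The set $C_{[n]}$ is a subset of the generating set of Li and Wu. For $\Brun_n(D^2)$, the passage from their set to ours is a short step, made at the end of the proof of Proposition~\ref{prop:gen}.

\medskip

Let $\rho_n(M)$ be the least number of normal generators of $\Brun_n(M)$ in $P_n(M)$. Let $d(A)$ denote the least number of generators of an abelian group $A$. Then $\rho_n(M)\geq d(Q_n(M))$, where
$$
Q_n(M)=\Brun_n(M)/[\Brun_n(M),P_n(M)].
$$

\begin{thm}\label{thm:coinv}
Let $M\neq S^2,\RP^2$. If $M$ is orientable or $n$ is odd, then $Q_n(M)\cong\Lie(n-1)$. Otherwise $Q_n(M)\cong\Lie(n-1)\otimes\Z/2$. In particular, {\rm(\ref{eq:wu})} is an isomorphism.
\end{thm}

For the two remaining surfaces one has to solve an extension problem. On the sphere the extension turns out to split except when $n-1$ is twice a prime.

\begin{thm}\label{thm:sphere}
Let $n\geq5$ and $\pi=\pi_{n-1}(S^2)$. If $n=2p+1$ with $p$ prime, let $\pi'\leq\pi$ consist of the elements of order prime to $p$. Otherwise let $\pi'=\pi$.
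\begin{enumerate}
\item We have $Q_n(S^2)\cong\Z^{(n-2)!}\oplus\pi'$. Moreover $\rho_5(S^2)=6$, and
$$
\rho_n(S^2)=(n-2)!+d(\pi)\qquad\text{for all }n\geq6.
$$
\item If $n$ is odd, then $\rho_n(\RP^2)=(n-2)!+d(\pi)$.
\item If $n$ is even, then $Q_n(\RP^2)\cong(\Z/2)^{(n-2)!}\oplus\pi$ and
$$
d(\pi\otimes\Z/2)\leq\rho_n(\RP^2)-(n-2)!\leq d(\pi).
$$
\end{enumerate}
\end{thm}

The $d(\pi)$ additional generators are arbitrary lifts of generators of $\pi$. We have no closed formula for them, and we do not answer Birman's question~\cite[Question 23, p.~219]{Bir} about a free basis.

Section~\ref{sec:2} fixes notation and recalls what we need from~\cite{BMVW}. Aspherical surfaces are treated in Section~\ref{sec:3}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:4}, and Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:5}. Section~\ref{sec:6} extends the count to decomposable braids on the sphere.

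\section{Braids and Their Sub-braids}\label{sec:2}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. The normal closure of $X$ in the pure braid group is $\nc{X}$, and $\gamma_m$ is the $m$-th term of the lower central series.

\subsection{Configuration spaces}
The basepoints $p_1,\ldots,p_n$ lie in this order on a diameter of $D$. For a set $S$ of indices let $p_S=\{p_i:i\in S\}$. Let $F(M,S)$ be the space of injections $S\to M$, and let $P_S(M)$ be its fundamental group. For $T\subseteq S$, the Fadell--Neuwirth fibration~\cite{FN} gives an exact sequence
\begin{multline}\label{eq:FN}
\pi_2F(M,S)\to\pi_2F(M,T)\xrightarrow{\partial}P_{S\setminus T}(M\setminus p_T)\\
\to P_S(M)\to P_T(M)\to1.
\end{multline}
The group $\pi_2F(M,T)$ vanishes if $M$ is aspherical, if $M=S^2$ and $|T|\geq3$, and if $M=\RP^2$ and $|T|\geq2$; see~\cite[Section 3]{BMVW}. For a further point $p_0$, the map $P_S(M\setminus p_0)\to P_S(M)$ is onto by general position.

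Each $A_{i,j}$ is a full twist along an arc from $p_i$ to $p_j$, and all these arcs lie on one side of the diameter. Hence the $A_{i,j}$ with $i,j\in S$ are Artin's generators for a subdisk that contains $p_S$ and no other basepoint.

\subsection{Deleting strands}
Let $N_i$ be the kernel of $P_n(M)\to P_{[n]\setminus\{i\}}(M)$, and let $N_S=\bigcap_{i\in S}N_i$. These subgroups are normal, $A_{i,j}\in N_{\{i,j\}}$, and $C_S\subseteq N_S$. Write $\Brun_S(M)$ for the Brunnian subgroup of $P_S(M)$, which is the whole group if $|S|=1$.

\begin{lem}\label{lem:NS}
If $M$ is aspherical and $S\neq\emptyset$, then $N_S=\Brun_S(M\setminus p_{[n]\setminus S})$.
\end{lem}
\begin{proof}
An element of $N_S$ restricts trivially to $[n]\setminus S$. By (\ref{eq:FN}), the kernel of this restriction is $P_S(M\setminus p_{[n]\setminus S})$. The identification commutes with deleting a strand in $S$.
\end{proof}

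\begin{thm}[{\cite[Theorem 1.1 and Section 3]{BMVW}}]\label{thm:BMVW}
If $M$ is aspherical and $n\geq2$, then
$$
\Brun_n(M)=\prod_{\tau\in\Sigma_{n-1}}[\cdots[\nc{A_{\tau(1),n}},\nc{A_{\tau(2),n}}],\ldots,\nc{A_{\tau(n-1),n}}].
$$
For $n=2$ the right-hand side means $\nc{A_{1,2}}$.
\end{thm}

\section{Minimal Normal Generating Sets on Aspherical Surfaces}\label{sec:3}

\subsection{Normal generators}
In this subsection $M$ is aspherical. The first lemma is also used in~\cite{BMVW}.

\begin{lem}\label{lem:comm}
Let $A$ and $B$ be normal subgroups of a group. If $X$ normally generates $A$ and $Y$ generates $B$, then the elements $[x,y]$, $x\in X$, $y\in Y$, normally generate $[A,B]$.
\end{lem}
\begin{proof}
Modulo these elements, $X$ lies in the centralizer of $B$, and this centralizer is normal.
\end{proof}

\begin{lem}\label{lem:one}
For $n\geq3$ we have $\Brun_n(M)=[N_{[n-1]},N_n]$.
\end{lem}
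\begin{proof}
The right-hand side lies in $N_{[n-1]}\cap N_n=\Brun_n(M)$. Conversely, each factor in Theorem~\ref{thm:BMVW} lies in $[N_T,\nc{A_{i,n}}]$, where $i=\tau(n-1)$ and $T=[n-1]\setminus\{i\}$. By Lemma~\ref{lem:comm}, it suffices to show that $[g,A_{i,n}]\in[N_{[n-1]},N_n]$ for $g\in N_T$.

Let $E$ be a closed disk that supports $A_{i,n}$ and contains no basepoints except $p_i$ and $p_n$. By Lemma~\ref{lem:NS}, $g|_{T\cup\{n\}}$ belongs to $\Brun_T(M\setminus p_n)$. The inclusion $M\setminus E\to M\setminus p_n$ is isotopic to a homeomorphism relative to $p_T$. So this element is the image of some $g_0\in\Brun_T(M\setminus E)$. Add to $g_0$ constant strands at $p_i$ and $p_n$. Then $g_0$ lies in $N_T$, commutes with $A_{i,n}$, and agrees with $g$ after strand $i$ is deleted. Thus $g_1=g_0^{-1}g$ lies in $N_T\cap N_i=N_{[n-1]}$, and
$$
[g,A_{i,n}]=[g_0,A_{i,n}]^{g_1}[g_1,A_{i,n}]=[g_1,A_{i,n}]\in[N_{[n-1]},N_n].
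$$
\end{proof}

\begin{prop}\label{prop:gen}
If $|S|\geq2$, then $N_S=\nc{C_S}$, and restriction maps $N_S$ onto $\Brun_S(M)$.
\end{prop}
\begin{proof}
We prove the first assertion by induction on $|S|$, for all aspherical surfaces at once. By Lemma~\ref{lem:NS} we may assume $S=[n]$. The case $n=2$ is part of Theorem~\ref{thm:BMVW}.

Let $n\geq3$. By induction, $N_{[n-1]}=\nc{C_{[n-1]}}$. The braids in $C_{[n-1]}$ are supported in a subdisk $D'$ containing $p_1,\ldots,p_{n-1}$ but not $p_n$. They therefore commute with the image $W$ of $\pi_1(M\setminus D',p_n)$ in $N_n=\pi_1(M\setminus p_{[n-1]},p_n)$. By van Kampen's theorem, $N_n$ is generated by $W$ and $A_{1,n},\ldots,A_{n-1,n}$. The product $A_{1,n}\cdots A_{n-1,n}$ is a loop around $D'$ and lies in $W$, so the generator $A_{1,n}$ can be omitted. By Lemmas~\ref{lem:comm} and~\ref{lem:one}, $\Brun_n(M)$ is normally generated by the elements $[c,A_{t,n}]$ with $c\in C_{[n-1]}$ and $2\leq t\leq n-1$. These form $C_{[n]}$.

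Since $P_n(M)\to P_S(M)$ is onto, the image of $N_S$ is the normal closure of $C_S$ in $P_S(M)$. By the first assertion, this is $\Brun_S(M)$.
\end{proof}

\subsection{A Lie invariant}\label{sub:lie}
Here $M$ is any surface, and we assume $n\geq5$ if $M=S^2$ or $\RP^2$. Put $m=n-1$, so that $N_n=\pi_1(M\setminus p_{[m]},p_n)$. The element $x_i=A_{i,n}$ is a meridian of $p_i$.

Let $\widetilde N$ be the kernel of $N_n\to\pi_1(M)$. It is the fundamental group of the universal cover $\widetilde M$ with the lifts of $p_1,\ldots,p_m$ removed, so it is free. Orient $\widetilde M$ so that the $x_i$ lift at the basepoint to positive meridians. Let $V$ be the free abelian group on $X_1,\ldots,X_m$ if $\widetilde M$ is a plane, and its quotient by $X_1+\cdots+X_m$ if $\widetilde M$ is a sphere. Sending every positive meridian over $p_i$ to $X_i$ defines a homomorphism $e\colon H_1(\widetilde N)\to V$.

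Let $L_m$ denote the degree $m$ part of the free Lie ring functor. The Magnus--Witt isomorphism~\cite[Chapter 5]{MKS} gives a homomorphism
$$
\varphi\colon\gamma_m\widetilde N\longrightarrow\gamma_m\widetilde N/\gamma_{m+1}\widetilde N=L_m(H_1\widetilde N)\xrightarrow{L_m(e)}L_m(V).
$$
For $g\in P_n(M)$, let $w(g)=\pm1$ be the orientation character of its last strand.

\begin{lem}\label{lem:equiv}
We have $e(x^g)=w(g)e(x)$ for $x\in\widetilde N$. Consequently $\varphi(z^g)=w(g)^m\varphi(z)$ for $z\in\gamma_m\widetilde N$.
\end{lem}
\begin{proof}
Conjugation by $g$ on $N_n$ is induced by the end of an ambient isotopy tracing $g^{\pm1}$. Lift this homeomorphism to $\widetilde M$ so that it fixes the basepoint. The lift permutes the points over each $p_i$. It is the end of the lifted isotopy, which preserves orientation, composed with the deck transformation given by the last strand.
\end{proof}

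For aspherical $M$, Theorem~\ref{thm:BMVW} and the equality $e(\nc{x_i})=\Z X_i$ show that
$$
\Brun_n(M)\leq\gamma_m\widetilde N,\qquad\varphi(\Brun_n(M))=\Lie(m).
$$
By Proposition~\ref{prop:gen}, $Q_n(D^2)$ is generated by $(m-1)!$ elements. As $\Lie(m)$ is free abelian of this rank, $\varphi\colon Q_n(D^2)\to\Lie(m)$ is an isomorphism. So is any other epimorphism between these groups, and in particular (\ref{eq:wu}).

For any $M$, the inclusion of $D$ now induces a homomorphism
$$
\iota\colon\Lie(m)=Q_n(D^2)\longrightarrow Q_n(M),
$$
whose image is the image of $R_n(M)$. On Brunnian braids in $D$, the invariant $\varphi$ of $M$ is that of $D$ followed by the natural map $j\colon\Lie(m)\to L_m(V)$.

\begin{lem}\label{lem:mirror}
If $M$ is non-orientable and $n$ is even, then $2\iota=0$.
\end{lem}
\begin{proof}
Carry $D$ around a one-sided loop by an ambient isotopy whose end restricts on $D$ to the reflection in the diameter. This isotopy traces a pure braid, and conjugation by it reflects the braids in $D$. The reflection sends each $x_i$ to a conjugate of $x_i^{-1}$ in $\pi_1(D\setminus p_{[m]})$. Hence it acts on $Q_n(D^2)=\Lie(m)$ by $(-1)^m=-1$, and $\iota=-\iota$.
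\end{proof}

\subsection{Proofs of Theorem~\ref{thm:coinv} and Theorem~\ref{thm:main}(1)}
Let $M$ be aspherical. The map $\iota$ is onto by Proposition~\ref{prop:gen}. If $M$ is orientable or $n$ is odd, then $\varphi$ descends to a left inverse of $\iota$ by Lemma~\ref{lem:equiv}. Otherwise $\iota$ factors through $\Lie(m)\otimes\Z/2$, and $\varphi$ modulo $2$ is a left inverse of the resulting map. This proves Theorem~\ref{thm:coinv}.

By Proposition~\ref{prop:gen}, $R_K(M)=\prod_{S\notin K}N_S$, which lies in $\Brun_K(M)$. We prove the other inclusion by downward induction on the number of faces; compare the collection process in~\cite{St}. For the full simplex both groups are trivial. Otherwise choose a missing face $S$ and put $K'=K\cup\{S\}$. If $\beta\in\Brun_K(M)$, then $\beta|_S$ is Brunnian. So $\beta|_S=g|_S$ for some $g\in N_S$, and
$$
g^{-1}\beta\in\Brun_{K'}(M)=R_{K'}(M)\leq R_K(M).
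$$

Finally, restriction to the missing faces followed by $\varphi$ gives a conjugation-invariant homomorphism
$$
\Brun_K(M)\longrightarrow\bigoplus_{S\text{ missing}}\Lie(|S|-1)\otimes\Z/2\cong(\Z/2)^{\nu(K)}.
$$
The elements of $C_S$ restrict trivially to every other missing face, so they map to a basis of the summand indexed by $S$. The homomorphism is therefore onto, and at least $\nu(K)$ normal generators are needed.\hfill$\Box$

\section{Braids on the Sphere and the Projective Plane}\label{sec:4}

In this section $M=S^2$ and $r=3$, or $M=\RP^2$ and $r=2$. Choose a basepoint $p_0\in M\setminus D$. For $\sigma\subseteq[n]$ put
$$
U_\sigma=M\setminus p_\sigma,\qquad H_\sigma=\Ker\big(\pi_1(U_\sigma,p_0)\to\pi_1(M,p_0)\big).
$$
For a complex $K$, let $\Gamma(K)$ be the group of families $(f_\sigma)_{\sigma\in K}$, $f_\sigma\in H_\sigma$, such that $f_\sigma$ maps to $f_\tau$ whenever $\tau\subseteq\sigma$. We compute the cokernel of the natural map $H_{[n]}\to\Gamma(K)$ in two ways.

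\subsection{Compatible families of loops}
Let $\Omega_0M$ be the space of null-homotopic loops at $p_0$. For a complex $L$ with vertices in $[n]$, put
$$
c(L)=\bigcup_{\sigma\in L}[0,1]^\sigma\subseteq[0,1]^n,\qquad b(L)=\{t\in c(L):\max_it_i=1\}.
$$
Radial projection identifies $b(L)$ with $|L|$, and $c(L)$ is the cone on $b(L)$. We write $\sigma$ also for the complex of all subsets of $\sigma$, and $\partial\sigma$ for the complex of its proper subsets. A map $f$ from a subset of $[0,1]^n$ to $\Omega_0M$ is \textit{admissible} if the loop $f(t)$ avoids $p_i$ whenever $t_i=1$.

We use the higher Blakers--Massey theorem~\cite[Theorem 2.3]{Go}. It says that if $\mathcal X$ is a strongly homotopy cocartesian $l$-cube of spaces and $\mathcal X(\emptyset)\to\mathcal X(\{i\})$ is $k_i$-connected, then $\mathcal X(\emptyset)\to\operatorname{holim}_{T\neq\emptyset}\mathcal X(T)$ is $(1-l+\sum k_i)$-connected.

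\begin{lem}\label{lem:ext}
For $\sigma\neq\emptyset$, every admissible map on $c(\partial\sigma)$ extends to an admissible map on $[0,1]^\sigma$.
\end{lem}
\begin{proof}
Consider the cube $\mathcal X(T)=U_{\sigma\setminus T}$, $T\subseteq\sigma$. Each of its squares consists of two open sets, their intersection and their union, so the cube is strongly homotopy cocartesian. Filling in a puncture is $1$-connected. Hence $U_\sigma\to\operatorname{holim}_{\tau\subsetneq\sigma}U_\tau$ is $1$-connected.

In the cubical model of~\cite[Section 1]{Go}, this homotopy limit is the space of maps $f\colon c(\partial\sigma)\to M$ with $f(t)\neq p_i$ whenever $t_i=1$. The map from $U_\sigma$ is equivalent to restriction from the analogous space of maps on $[0,1]^\sigma$, and restriction is a fibration. Being onto on $\pi_1$, it lifts every loop at the constant map $p_0$ to a loop. This is the assertion. The extension takes values in $\Omega_0M$ because the cube is connected.
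\end{proof}

\begin{prop}\label{prop:theta}
There is an exact sequence of groups
$$
H_{[n]}\longrightarrow\Gamma(K)\xrightarrow{\ \theta\ }[|K|,\Omega_0M]\longrightarrow1,
$$
natural for inclusions of complexes. Here the brackets denote free homotopy classes.
\end{prop}
\begin{proof}
For $\tau\neq\emptyset$ let $\Lambda_\tau=\Omega U_\tau\cap\Omega_0M$. Then $\pi_0\Lambda_\tau=H_\tau$, and the components of $\Lambda_\tau$ are weakly contractible because $U_\tau$ is aspherical. The space $b(K)$ is a cubical complex with cells
$$
\{t:\ t_i=1\text{ for }i\in\tau,\ t_i=0\text{ for }i\notin\sigma\},\qquad\emptyset\neq\tau\subseteq\sigma\in K.
$$
Its vertices are the characteristic vectors $1_\sigma$. A map is admissible exactly when it sends each such cell into the corresponding $\Lambda_\tau$.

An admissible map $f$ on $b(K)$ gives the family $([f(1_\sigma)])\in\Gamma(K)$. Conversely, a family prescribes a map on the vertices. It extends over the edges by compatibility, and over the higher cells by weak contractibility. Homotopies are constructed in the same way. Thus $\Gamma(K)$ is the group of admissible maps on $b(K)$ up to admissible homotopy. Define $\theta$ by forgetting admissibility.

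An element of $H_{[n]}$ is represented by a constant map, so it lies in $\Ker\theta$. Conversely, suppose that $f$ is admissible and null-homotopic. Then it extends to the cone $c(K)$, and the extension is automatically admissible. Applying Lemma~\ref{lem:ext} to one set $\sigma\notin K$ at a time, we extend it admissibly to $[0,1]^n$. Its value at $(1,\ldots,1)$ defines an element of $H_{[n]}$. The segment from this point to $1_\sigma$ is mapped into $\Lambda_\sigma$, so this element maps to the given family.

To see that $\theta$ is onto, we make a map $f\colon b(K)\to\Omega_0M$ admissible one face at a time. Suppose that it is admissible on $b(\partial\sigma)$. The formula $\lambda(t)=t+(1-\max t_i)1_\sigma$ defines a homeomorphism $c(\partial\sigma)\to b(\sigma)$ that fixes $b(\partial\sigma)$ pointwise. So $f\lambda$ is admissible, and it has an admissible extension $f'$ to $[0,1]^\sigma$. As the cube is convex, $f'|_{b(\sigma)}$ is homotopic to $f'\lambda^{-1}=f|_{b(\sigma)}$ relative to $b(\partial\sigma)$. Extend this homotopy over $b(K)$, keeping it constant on the faces already treated.
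\end{proof}

If $K$ is connected, then $[|K|,\Omega_0M]=[\Sigma|K|,S^2]$. Indeed, free and based classes of maps into a connected H-space agree, and $\Omega_0M=\Omega S^2$.

\subsection{Adding a strand}
Let $M'=M\setminus p_0$, which is aspherical. Let $P^0_\sigma$ be the kernel of $P_{\sigma\cup\{0\}}(M)\to P_{\{0\}}(M)$. From (\ref{eq:FN}) and the surjectivity of $P_\sigma(M')\to P_\sigma(M)$ we get exact sequences
\begin{gather}
\pi_2(M)\xrightarrow{\partial_\sigma}P_\sigma(M')\longrightarrow P^0_\sigma\longrightarrow1,\label{eq:a}\\
H_\sigma\longrightarrow P^0_\sigma\longrightarrow P_\sigma(M)\longrightarrow1.\label{eq:b}
\end{gather}
Both commute with restriction to subsets of $\sigma$. The map $\partial_\sigma$ is injective for $|\sigma|\geq r-1$, and $H_\sigma\to P^0_\sigma$ is injective for $|\sigma|\geq r$.

\begin{lem}\label{lem:lift}
Let $|S|>r$, and let $L$ be a complex on $S$ containing all sets with at most $r$ elements. If $u\in P^0_S$ restricts to $1\in P^0_\sigma$ for all $\sigma\in L$, then $u$ is the image of an element of $\Brun_L(M')$.
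\end{lem}
\begin{proof}
Lift $u$ to $u'\in P_S(M')$ by (\ref{eq:a}). For each $\sigma\in L$ with $|\sigma|\geq r-1$ we have $u'|_\sigma=\partial_\sigma(a_\sigma)$ for a unique $a_\sigma\in\pi_2(M)$. By uniqueness, $a_\sigma=a_\tau$ when one of these faces contains the other. Any two of them are joined by a chain of inclusions, so all $a_\sigma$ equal one element $a$. The lift $u'\partial_S(a)^{-1}$ of $u$ is trivial on these faces, and hence on all faces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2) and (3)}
The complex $K$ contains all sets with at most $r+1$ elements. We may assume $n\geq r+2$, since otherwise all three groups are trivial.

Lift $\beta\in\Brun_K(M)$ to $u\in P^0_{[n]}$. For $\sigma\in K$ with $|\sigma|\geq r$, the restriction of $u$ to $P^0_\sigma$ is an element $f_\sigma$ of $H_\sigma$, by (\ref{eq:b}). For $|\tau|<r$, define $f_\tau$ as the image of $f_\sigma$ for an $r$-element set $\sigma\supset\tau$. The choice does not matter, because any two choices are joined by a chain of choices in which consecutive ones lie in a common face with $r+1$ elements. Thus $(f_\sigma)\in\Gamma(K)$. The lift $u$ is unique up to $H_{[n]}$, so we obtain a homomorphism
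$$
\delta\colon\Brun_K(M)\longrightarrow[\Sigma|K|,S^2],\qquad\delta(\beta)=\theta((f_\sigma)).
$$

\textit{The kernel.} By Proposition~\ref{prop:theta}, $\delta(\beta)$ is trivial if and only if $u$ can be chosen to restrict trivially to $P^0_\sigma$ for all $\sigma\in K$. By Lemma~\ref{lem:lift}, this holds if and only if $\beta$ comes from $\Brun_K(M')$. This group is $R_K(M')$ by assertion 1, and its image is $R_K(M)$.

\textit{Surjectivity.} Let $f\in\Gamma(K)$, and let $K_0$ consist of the sets with at most $r$ elements. The inclusion $|K_0|\to|K|$ is null-homotopic, since $\sigma\cup\{1\}\in K$ for all $\sigma\in K_0$. By Proposition~\ref{prop:theta} for $K_0$, we can multiply $f$ by an element coming from $H_{[n]}$ so that $f_\sigma=1$ for $\sigma\in K_0$. This does not change $\theta(f)$.

We construct $u\in P^0_{[n]}$ whose restriction $u_\sigma\in P^0_\sigma$ equals $f_\sigma$ for every face $\sigma$. Start with $u=1$, and treat the faces outside $K_0$ in order of increasing size. When $\sigma$ is reached, $u_\sigma^{-1}f_\sigma$ restricts trivially to all proper subsets of $\sigma$. By Lemma~\ref{lem:lift} with $L=\partial\sigma$, it comes from $\Brun_\sigma(M')$. By Proposition~\ref{prop:gen}, it then comes from an element of the subgroup $N_\sigma$ of $P_n(M')$. Multiply $u$ on the right by the image of this element. This corrects $u_\sigma$. It does not affect the earlier faces, since none of them contains $\sigma$. The final $u$ projects to a braid $\beta\in\Brun_K(M)$ with $\delta(\beta)=\theta(f)$.

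\textit{The action.} Any $g\in P_n(M)$ lifts to $P_n(M')$, so it is traced by an ambient isotopy $\eta_t$ fixing $p_0$. Conjugating $u$ by this lift replaces an admissible map $f$ representing $(f_\sigma)$ by $\Omega\eta_1^{\pm1}\circ f$. This is homotopic to $f$, so $\delta(\beta^g)=\delta(\beta)$.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:sphere}}\label{sec:5}

Let $M=S^2$ or $\RP^2$, let $m=n-1\geq4$, and keep the notation of Subsection~\ref{sub:lie}. By Serre's theorems, $\pi=\pi_m(S^2)$ is finite, and its $p$-primary part is $\Z/p$ if $m=2p$ with $p$ prime. Theorem~\ref{thm:main} gives an exact sequence and an inequality
\begin{equation}\label{eq:Q}
\Lie(m)\xrightarrow{\iota}Q_n(M)\to\pi\to0,\qquad\rho_n(M)\leq(n-2)!+d(\pi).
\end{equation}

\subsection{The obstruction to splitting}
The group $\Brun_n(M)$ lies in $\widetilde N$, and its subgroup $R_n(M)$ of finite index lies in $\gamma_m\widetilde N$. Since $\widetilde N/\gamma_m\widetilde N$ is torsion-free, $\Brun_n(M)\leq\gamma_m\widetilde N$. Therefore $\varphi$ induces a homomorphism
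$$
h_M\colon\pi\cong\Brun_n(M)/R_n(M)\longrightarrow L_m(V)/j\Lie(m).
$$

\begin{lem}\label{lem:j}
The map $j$ is injective. If $M=S^2$ or $n$ is odd, then $Q_n(M)\cong\Z^{(n-2)!}\oplus\Ker h_M$.
\end{lem}
\begin{proof}
In the basis $X_1,\ldots,X_{m-1}$ of $V$ we have
\begin{equation}\label{eq:j}
j(\ell)=-\sum_{i<m}\ell(X_1,\ldots,X_{m-1},X_i).
\end{equation}
The summands have distinct multidegrees. Expanding in the tensor algebra, we see that the $i$-th summand vanishes exactly when the transposition $(i\ m)$ sends $\ell$ to $-\ell$. So if $j(\ell)=0$, the antisymmetrization of $\ell$ is $m!\,\ell$. By the Jacobi identity, antisymmetrization kills every left-normed Lie monomial of length at least $3$. Hence $\ell=0$.

Under the stated hypothesis, $\varphi$ is defined on $Q_n(M)$ and $\varphi\iota=j$. So $\iota$ embeds $\Lie(m)$ as a subgroup of finite index on which $\varphi$ is injective. As $L_m(V)$ is torsion-free, $\Ker\varphi$ is the torsion subgroup of $Q_n(M)$. It maps isomorphically onto $\Ker h_M$.
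\end{proof}

\subsection{A lemma on Moore spaces}
Let $p$ be a prime, $q$ a power of $p$, and $Y=S^{m-1}\cup_qe^m$. The next lemma is a standard kind of Hopf invariant argument.

\begin{lem}\label{lem:moore}
Let $f\colon Y\to\Omega S^2$ be a map. If $m\neq2p$, then $f^*$ is zero on $H^m(\Omega S^2;\Z)$. If $m=2p$, $q=p$ and $f|_{S^{m-1}}$ is essential, then it is non-zero.
\end{lem}
\begin{proof}
Since $Y$ is $2$-connected and $\Omega S^2\simeq S^1\times\Omega S^3$, we may replace $\Omega S^2$ by $\Omega S^3$. Its cohomology has the basis $y_i=y^i/i!$ with $\deg y=2$. So we may assume $m=2k$, where $k\geq2$.

The map $f$ lifts to the circle bundle $W\to\Omega S^3$ with Euler class $y$. By the Gysin sequence, $W$ has no odd cohomology, and $H^{2i}(W)=\Z/i$ is generated by the image of $y_i$. As $H^m(Y)=\Z/q$, we get $f^*y_k=0$ if $p\nmid k$.

Suppose that $k=p=q$. The space $W$ is simply connected, and its homology in degrees $1,\ldots,2p-2$ is finite of order prime to $p$. So the Hurewicz map identifies the $p$-primary part of $\pi_{2p-1}(W)$ with $H_{2p-1}(W)=\Z/p$. If $f$ is essential on the bottom cell, its lift is an isomorphism on $H_{2p-1}$, and hence on $H^{2p}=\mathrm{Ext}(H_{2p-1},\Z)$. Thus $f^*y_p\neq0$.

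There remains the case $k>p$. Deform $f$ into the James complex $J_k(S^2)\subset\Omega S^3$. The evaluation $\Sigma\Omega S^3\to S^3$ gives a class $\xi\in\widetilde{KU}(J_k(S^2))$ with Chern character $y$. All cells have even dimension, so we can compute rationally. We find that $\psi^p\xi=p\xi$ and that the total Chern class of $\xi$ is $\exp(y)$. In particular $c_k(\xi)=y_k$. The group $\widetilde{KU}(Y)=\Z/q$ is generated by the pull-back $\zeta$ of the Bott class of $S^{2k}$, and $\psi^p\zeta=p^k\zeta$. Write $f^*\xi=t\zeta$. Then $q$ divides $(p^k-p)t$, and so it divides $pt$. Therefore $f^*y_k=c_k(t\zeta)=\pm(k-1)!\,t$ is zero in $\Z/q$.
\end{proof}

\subsection{The sphere}
We use Milnor's simplicial group $G=F[S^1]\simeq\Omega S^2$ and its lower central series, as in the work of Curtis~\cite{Cu} and Wu~\cite{Wu}. Explicitly,
$$
G_k=\langle z_0,\ldots,z_k\mid z_0\cdots z_k=1\rangle.
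$$
The face $d_i$ kills $z_i$, the degeneracy $s_i$ replaces $z_i$ by $z_iz_{i+1}$, and the other generators are renumbered in order. The products $z_0\cdots z_i$ with $i<k$ are the non-base simplices of $S^1$. We use the Moore complex with chains $\bigcap_{i\geq1}\Ker d_i$ and differential $d_0$, and we identify simplicial sets with their realizations.

\begin{prop}\label{prop:h}
We have $\Ker h_{S^2}=\pi'$.
\end{prop}
\begin{proof}
Identify $G_{m-1}$ with $\pi_1(S^2\setminus p_{[m]})$ by $z_{i-1}=x_i$, and $G_m$ with $\pi_1(D\setminus p_{[m]})$ by $z_i=x_i$ for $i\geq1$. By (\ref{eq:FN}), the Moore cycles of degree $m-1$ are $\Brun_n(S^2)$, and the Moore chains of degree $m$ are $\Brun_n(D^2)$. The differential is induced by the inclusion of $D$, and its image is $R_n(S^2)$. These cycles and chains lie in $\gamma_mG$, so
$$
\pi_{m-1}(\gamma_mG)=\pi_{m-1}(G)=\Brun_n(S^2)/R_n(S^2).
$$

Put $\cL=L_m(G^{\rm ab})$ and $\cT=(G^{\rm ab})^{\otimes m}$, so that $\cL\subseteq\cT$. A Moore chain of degree $k$ in either is a sum of monomials involving all of $z_1,\ldots,z_k$. Hence both Moore complexes vanish above degree $m$. The top differential of $\cL$ is given by $j$. Therefore $\pi_m\cL=0$, $\pi_{m-1}\cL\subseteq L_m(V)/j\Lie(m)$, and $h_{S^2}$ is induced by the projection $\varphi\colon\gamma_mG\to\cL$.

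The group $\cT$ is the reduced free abelian group on $(S^1)^{\wedge m}$, so it is a $K(\Z,m)$. Take the Magnus expansion with respect to the simplices of $S^1$. Its degree $m$ term is a map of pointed simplicial sets $\mu\colon G\to\cT$ that agrees with $\varphi$ on $\gamma_mG$. On the James complex $J_m(S^1)\subset G$, it is the collapse onto $(S^1)^{\wedge m}$ followed by the inclusion in $\cT$. So $\mu$ represents a generator of $H^m(\Omega S^2;\Z)$.

By the Poincar\'e--Birkhoff--Witt theorem, $\cT/\cL$ is torsion-free in each degree. Its Moore complex vanishes above degree $m$. So the homotopy fibre of $\cL\to\cT$ has $\pi_m=0$ and torsion-free $\pi_{m-1}$. Every based map from $Y$ to this fibre is then null-homotopic. Consequently a map $Y\to\cL$ is null-homotopic if it becomes so in $\cT$.

Let $\alpha\in\pi_{m-1}(\gamma_mG)$ have order $q$, a power of $p$, and extend it to $f\colon Y\to\gamma_mG$. If $m\neq2p$, then $\mu f$ is null-homotopic by Lemma~\ref{lem:moore}. Hence so is $\varphi f$, and $h_{S^2}(\alpha)=0$. Now let $m=2p$ and $q=p$. If $h_{S^2}(\alpha)$ were zero, then $\varphi f$ would factor through $S^m$ up to homotopy. Since $\pi_m\cL=0$, the maps $\varphi f$ and $\mu f$ would be null-homotopic, contrary to Lemma~\ref{lem:moore}.
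\end{proof}

With Lemma~\ref{lem:j} this determines $Q_n(S^2)$. We also have
\begin{equation}\label{eq:d}
d(\pi')=d(\pi)\qquad\text{for }m\geq5.
\end{equation}
Only the case $m=2p$ with $p$ odd needs proof. There $\pi=\pi'\oplus\Z/p$, so it suffices to know that $\pi'\neq0$. For $p=3$ we have $\pi_6(S^2)=\Z/12$. For $p\geq5$ we use the fact that $\pi_{4k+2}(S^3)$ contains Toda's element $\alpha_k(3)$ of order $3$ for every $k\geq1$; see~\cite[Chapter XIII]{To} and~\cite[Section 2]{IMW}. Now (\ref{eq:Q}) and (\ref{eq:d}) give the value of $\rho_n(S^2)$ for $n\geq6$.

\subsection{$5$-strand Brunnian braids on the sphere}
Here $\pi=\Z/2$ and $Q_5(S^2)=\Z^6$, so we must exhibit six normal generators. Put $a=\sigma_1^2$, $b=\sigma_2^2$, $c=\sigma_3^2$, $u=[a,b]$, and
$$
\kappa_1=[u,c],\qquad\kappa_2=u^{A_{2,4}}u^{-1},\qquad z=[u,[c,b]].
$$
The element $z$ is a variant of the known word for the generator of $\pi_4(S^2)$; compare~\cite{EM,Wu}.

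Recall that the quotient of $P_n(S^2)$ by its centre $\Z/2$ is the pure mapping class group~\cite{Bir}. We have $P_4(S^2)=F_2\times\Z/2$, where $F_2$ is free on $a,b$, and the centre of $P_5(S^2)$ maps onto that of $P_4(S^2)$. Modulo the centres, $c=a$ in $P_4(S^2)$ and $c=ax_1x_2$ in $P_5(S^2)$. In each case the two sides are the twist about the same curve.

\begin{prop}\label{prop:five}
The group $\Brun_5(S^2)$ is the normal closure of
$$
z,\quad[\kappa_1,x_1],\quad[\kappa_1,x_2],\quad[\kappa_1,x_3],\quad[\kappa_2,x_2],\quad[\kappa_2,x_3].
$$
\end{prop}
\begin{proof}
Let $Z$ be this normal closure. The six braids are Brunnian; for the fifth strand of $z$, use $c=a$. Since $R_5(S^2)$ has index $2$ in $\Brun_5(S^2)$, it suffices to show that $R_5(S^2)\leq Z$ and $z\notin R_5(S^2)$.

\textit{Step 1: modulo $\nc{\kappa_1,z}$, the braid $\kappa_2$ commutes with $a$ and $c$.}
Put $b_{i,k}=b^{\sigma_1^i\sigma_3^k}$, so that $b_{0,-1}=A_{2,4}$ and $b_{1,-1}=A_{1,4}$. As $A_{2,3}$ commutes with $A_{1,4}$, each $b_{i,k}$ commutes with $b_{i+1,k-1}$. As $(\sigma_1\sigma_2^2)^2$ is the full twist on three strands, $b_{i+1,k}b_{i,k}$ commutes with $\sigma_1$ and is independent of $i$. Likewise $b_{i,k+1}b_{i,k}$ commutes with $\sigma_3$ and is independent of $k$. So we can put
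\begin{align*}
u_{i,k}&=b_{i+2,k}^{-1}b_{i,k}=b_{i+1,k}b_{i-1,k}^{-1},\\
v_{i,k}&=b_{i,k+2}^{-1}b_{i,k}=b_{i,k+1}b_{i,k-1}^{-1}.
\end{align*}
Then $u=u_{0,0}$ and $u^{b^{-1}}=u_{1,0}^{-1}$. Since $b_{0,-1}$ commutes with $b_{-1,0}$ and $b_{1,-2}$, we have
$$
\kappa_2=b_{0,-1}^{-1}b_{1,0}b_{0,-1}b_{1,0}^{-1}=v_{1,-1}^{\,b_{0,-1}}v_{1,-1}^{-1}.
$$
The definition of $\kappa_2$ and the last expression give
\begin{equation}\label{eq:kappa}
\kappa_2=(u_{1,0}^{-1})^{b_{0,0}b_{0,-1}}\,u_{0,0}^{-1}=(v_{1,0}^{-1})^{b_{1,-1}b_{0,-1}}\,v_{1,-1}^{-1}.
\end{equation}

Modulo $\nc{\kappa_1,z}$, the braid $u$ commutes with $c$ and $c^b$. So $u_{0,0}$ and $u_{1,0}$ commute with $c$. The relation $[u_{i,k},c]=1$ reads $u_{i,k}=u_{i,k+2}$. With the two expressions for $u_{i,k}$, it rearranges to $v_{i+2,k+1}=v_{i,k+1}$ and to $v_{i+1,k}=v_{i-1,k}$. Hence $v_{1,0}$, $v_{1,1}$ and $v_{1,-1}=v_{1,1}^{\,c^{-1}}$ commute with $a$. The first exponent in (\ref{eq:kappa}) commutes with $c$ and the second with $a$, and the claim follows.

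\textit{Step 2: $\nc{\kappa_1}\cap N_5=[\nc{\kappa_1},N_5]$.}
Let $X=\nc{\kappa_1}/[\nc{\kappa_1},N_5]$. Deleting the fifth strand maps $X$ onto the normal closure $B$ of $[[a,b],a]$ in $F_2$. The kernel is central, and we must show that it is trivial. As $B$ is free, the extension is a direct product. So it suffices to show that $X^{\rm ab}\to B^{\rm ab}$ is injective. Both $N_5$ and the centre act trivially on $X$, so $X^{\rm ab}$ is a cyclic $\Z[F_2/B]$-module generated by $\kappa_1$. The word $[[a,b],a]$ is not a proper power. By Lyndon's identity theorem~\cite{Ly}, $B^{\rm ab}$ is therefore the free $\Z[F_2/B]$-module on this word, and injectivity follows.

\textit{Step 3: $R_5(S^2)\leq Z$.}
The group $N_5$ is free on $x_1,x_2,x_3$, so $[\nc{\kappa_1},N_5]\leq Z$. By Steps 1 and 2,
$$
[\kappa_2,x_1x_2]\in\nc{\kappa_1,z}\cap N_5=(\nc{\kappa_1}\cap N_5)\nc{z}\leq Z.
$$
Since $x_1x_2,x_2,x_3$ generate $N_5$, we also have $[\nc{\kappa_2},N_5]\leq Z$. The two elements of $C_{[4]}$ are conjugate to $\kappa_1$ and $\kappa_2$. Hence $C_{[5]}\subseteq Z$.

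\textit{Step 4: $z\notin R_5(S^2)$.}
The braid $A_{2,3}A_{2,4}c$ is central in the pure braid group of strands $2,3,4$. Therefore
$$
z=[[A_{1,2},A_{2,3}],[(A_{2,3}A_{2,4})^{-1},A_{2,3}]].
$$
Conjugate $z$ by a braid in $D$ that renumbers strands $3,1,4,2$ as $1,2,3,5$. The result $z'$ has $\varphi(z')=\pm\omega$, where $\omega=[[X_1,X_2],[X_1,X_3]]\neq0$. This conjugation preserves $R_5(S^2)$, the image of $\Brun_5(D^2)$. So it suffices to show that $\omega\notin j\Lie(4)$. If $j(\ell)=\omega$, then by (\ref{eq:j}) $\ell$ is antisymmetric in $X_2,X_3,X_4$. In the standard basis of $\Lie(4)$ this means
$$
\ell=t\sum_\tau\operatorname{sgn}(\tau)[[[X_1,X_{\tau(2)}],X_{\tau(3)}],X_{\tau(4)}],\qquad t\in\Z,
$$
where $\tau$ permutes $2,3,4$. But then (\ref{eq:j}) gives $j(\ell)=2t\omega$, a contradiction.
\end{proof}

This completes the proof of assertion 1.

\subsection{The projective plane}
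Now $\widetilde N$ is generated by positive meridians $u_i,v_i$ of the two lifts of each $p_i$, with the single relation $u_1\cdots u_mv_1\cdots v_m=1$.

Sending $u_i$ and $v_i$ to $X_i$ defines a map $H_1(\widetilde N)\to(\Z/2)^m$, with no relation imposed on the $X_i$. It is invariant under $P_n(\RP^2)$ by the proof of Lemma~\ref{lem:equiv}. Pass to free Lie algebras over $\Z/2$ and project to the multilinear part. We obtain a homomorphism $Q_n(\RP^2)\to\Lie(m)\otimes\Z/2$ whose composite with $\iota$ is reduction modulo $2$. With (\ref{eq:Q}) it gives an epimorphism
$$
Q_n(\RP^2)\twoheadrightarrow(\Lie(m)\otimes\Z/2)\oplus\pi.
$$
For even $n$ this is an isomorphism by Lemma~\ref{lem:mirror}, and assertion 3 follows. For $n=5$ the target is $(\Z/2)^7$, so $\rho_5(\RP^2)=7$.

Let $n\geq7$ be odd. Sending $u_i$ and $v_i$ to $x_i$ defines a homomorphism $\widetilde N\to\pi_1(S^2\setminus p_{[m]})$ that preserves $\varphi$. By (\ref{eq:FN}), a Brunnian braid lies in the normal closure of $\{u_i,v_i\}$ in $\widetilde N$ for each $i$, so its image is Brunnian. Hence the image of $h_{\RP^2}$ is contained in the image of $h_{S^2}$. By Proposition~\ref{prop:h}, $\pi'\leq\Ker h_{\RP^2}$. Assertion 2 now follows from Lemma~\ref{lem:j}, (\ref{eq:Q}) and (\ref{eq:d}).\hfill$\Box$

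\section{Some Remarks}\label{sec:6}

\subsection{Decomposable braids on the sphere}
The count of Theorem~\ref{thm:sphere}(1) extends to other complexes.

\begin{prop}
Let $K$ contain all sets with at most $4$ elements.
\begin{enumerate}
\item If no missing face has $2p+1$ elements with $p$ prime, then the least number of normal generators of $\Brun_K(S^2)$ in $P_n(S^2)$ is $\nu(K)+d([\Sigma|K|,S^2])$.
\item For the $k$-decomposable braids with $n-k\geq5$, this number is
$$
\binom{n}{k-1}(n-k-1)!+\binom{n-1}{k-1}\,d(\pi_{n-k}(S^2)).
$$
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:main}, $A=[\Sigma|K|,S^2]$ is abelian and $\nu(K)+d(A)$ normal generators suffice. Since $\Sigma|K|$ is $3$-connected, $A$ is finite by obstruction theory. Restrict a braid to each missing face and apply $\varphi$. This sends the $\nu(K)$ generators of $R_K(S^2)$ to a basis of $\bigoplus_Sj\Lie(|S|-1)$. As in Lemma~\ref{lem:j}, we get
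$$
\Brun_K(S^2)/[\Brun_K(S^2),P_n(S^2)]\cong\Z^{\nu(K)}\oplus A',
$$
where $A'\leq A$ consists of the classes whose restriction to every missing face is killed by $h_{S^2}$. By Proposition~\ref{prop:h}, $A'=A$ in case (1). In case (2), $A$ is a sum of copies of $\pi=\pi_{n-k}(S^2)$, and $A'$ contains the corresponding sum of copies of $\pi'$. So $d(A')=d(A)$ by (\ref{eq:d}).
\end{proof}

\subsection{The remaining case on the projective plane}
For even $n$, the two bounds in Theorem~\ref{thm:sphere}(3) agree whenever $d(\pi\otimes\Z/2)=d(\pi)$. They first differ at $n=10$, where $\pi_9(S^2)=\Z/3$. We do not know whether $\rho_{10}(\RP^2)$ is $8!$ or $8!+1$.

\end{document}
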